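\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm,hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathsf N}
\newcommand{\m}{\mathfrak m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and let $K_1/K$ be a cyclic extension of number fields of degree $p$ with one ramified prime. We give an explicit list of possibilities for the $p$-class group of $K_1$, for an arbitrary $p$-class group of $K$ and an arbitrary amount of capitulation. Kundu and Washington did this when $K$ is imaginary quadratic, its $p$-class group is cyclic, and no class capitulates. We then fix a quadratic field $K$ and let $F$ run through the cyclic fields of degree $p^n$ whose ramified primes are tame, totally ramified, and inert in $K$. We determine exactly which Galois modules occur as the relative $p$-class group of $KF/F$, and we prove unconditionally that they occur with frequencies of Cohen--Lenstra--Martinet type. Finally, we show that the Cohen--Lenstra--Martinet weights give the prediction of Ellenberg--Jain--Venkatesh for every value of the Iwasawa invariant $\lambda$.
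\end{abstract}

\title[Class groups in cyclic towers]{Class groups in the first levels of a cyclic tower: structures and frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\subsection{Background}
Fix an odd prime $p$. Consider a tower of number fields $K=K_0\subset K_1\subset\cdots\subset K_n$ with $K_i/K$ cyclic of degree $p^i$, and let $A_i$ be the $p$-class group of $K_i$. The motivating example is the cyclotomic $\Z_p$-extension of an imaginary quadratic field with a single prime above $p$. For this example, D.~Kundu and L.~Washington \cite{KW} raised three questions.

\smallskip
\textbf{Question 1.} Which groups can appear in the higher levels once $A_0$ is known?

\smallskip
They gave a list of possibilities for $A_1$ when $A_0$ is cyclic \cite[Theorem~2.1]{KW}. Their theorem also assumes that $K$ is imaginary quadratic, that one prime ramifies, and that $A_0\to A_1$ is injective. For non-cyclic $A_0$, S.~Jha, D.~Kundu, H.~Laxmi and L.~Washington \cite{JKLW} recently proved inequalities for the rank and the cyclic factors of $A_1$, and determined $A_1$ when it has the same rank as $A_0$. Structure theorems for other special classes of modules can be found in \cite{Gras, GG}.

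\smallskip
\textbf{Question 2.} Do the possibilities actually occur, and with what frequencies?

\smallskip
The philosophy of Cohen--Lenstra--Martinet \cite{CL, CM}, in the equivariant form due to C.~Greither \cite{Gr}, weights a Galois module by the reciprocal of its number of automorphisms. The evidence for this in \cite{KW} is numerical. The closest theorems are those of A.~Smith \cite{Sm} and, under GRH, of P.~Koymans and C.~Pagano \cite{KP}. They fix $K$, vary an extension of degree $p$ with group $G$, and find the distribution of the $\Z_p[\zeta_p]$-module $A_1/A_1^G$. This quotient does not determine the group $A_1$. Greither and T.~Kataoka \cite{GK} study which modules are minus class groups, but up to an equivalence that disregards cohomologically trivial modules, and these are the modules that arise in \cite{KW}.

\smallskip
\textbf{Question 3.} Do these weights agree with the distribution of $\lambda$ predicted by J.~Ellenberg, S.~Jain and A.~Venkatesh \cite{EJV}?

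\smallskip
Agreement for $\lambda=1$ is shown in \cite{KW}, which also proposes a competing heuristic for $\lambda\ge2$. The predictions for $\lambda<p$, conditional on $A_0$ being cyclic, are worked out in \cite{JKLW}.

\subsection{Our results and organization}
Section~\ref{main} states two theorems. Theorem~\ref{classification} extends \cite[Theorem~2.1]{KW} to every number field, every $A_0$, and every size of capitulation kernel. It is proved in Sections~\ref{prelims}--\ref{groups}. Theorem~\ref{density} answers Questions 1 and 2, at every level and for Galois modules, in a family of tame towers over a fixed quadratic field. It is proved in Sections~\ref{matrix}--\ref{frequencies}. In Section~\ref{compatibility} we answer Question~3 affirmatively for all $\lambda$. Section~\ref{examples} contains examples.

The towers in Theorem~\ref{density} usually have many ramified primes. We do not prove that every group in our list occurs with a single ramified prime, and the frequencies for cyclotomic towers remain conjectural.

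\section{The main theorems}\label{main}

For a cyclic $p$-group $G=\langle\sigma\rangle$, put $R=\Z_p[G]$, $T=\sigma-1$ and $\m=(p,T)$, and let $\N$ be the norm element. For a finite $R$-module $M$, put $M_G=M/TM$ and let $h(M)$ be the $p$-rank of $H_1(G,M)\simeq M^G/\N M$. Thus $h(M)=0$ means that $M$ is cohomologically trivial.

For $r=(p-1)s+t\ge 0$ with $0\le t<p-1$, put
\[
B(r)=(\Z/p^{s+1}\Z)^t\times(\Z/p^s\Z)^{p-1-t}.
\]
Let $A_0\simeq\prod_{i=1}^d\Z/p^{m_i}\Z$ with all $m_i\ge1$, and let $h\ge0$. Given positive integers $r_1,\dots,r_d$, define $2d$ \emph{weights} by $w_i=m_i$ and $w_{d+i}=r_i/(p-1)$ for $1\le i\le d$. For real $x$, put
\[
f(x)=\#\{i\le d: w_i\le x\},\qquad g(x)=\#\{i>d: w_i\le x\}.
\]
Let $\mathcal L(A_0,h)$ be the list of all groups
\begin{equation}\label{shape}
\prod_{i=1}^d\Z/p^{m_i-\epsilon_i}\Z\ \times\ \prod_{i=1}^d B(r_i-\epsilon_{d+i}),
\end{equation}
where the $r_i$ are positive integers and $\epsilon_1,\dots,\epsilon_{2d}\in\{-1,0,1\}$ satisfy, for all real $x\ge0$,
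\begin{enumerate}
\item[(i)] $\sum_i\epsilon_i=h$,
\item[(ii)] $\sum_{w_i\le x}\epsilon_i\ge|f(x)-g(x)|$,
\item[(iii)] $\#\{i: w_i>x,\ \epsilon_i=1\}\le d-\max(f(x),g(x))$.
\end{enumerate}

\begin{theorem}\label{classification}
Let $p$ be an odd prime.
\begin{enumerate}
\item[(a)] Let $K_1/K$ be a Galois extension of number fields of degree $p$ in which exactly one prime ramifies, and let $p^h$ be the order of the kernel of $A_0\to A_1$. Then $A_1$ belongs to $\mathcal L(A_0,h)$.
\item[(b)] Let $G$ have order $p$. A group belongs to $\mathcal L(A_0,h)$ if and only if it underlies a finite $\Z_p[G]$-module $M$ with $M_G\simeq A_0$ and $h(M)=h$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (iii) can be omitted when $h\le1$. Indeed, twice its left side is at most $\sum_{w_i>x}(1+\epsilon_i)$, and by (i) and (ii) this is at most $2d-2\max(f(x),g(x))+h$. For $d=1$ and $h=0$, the list consists of $(\Z/p^m\Z)^p$, the groups $\Z/p^{m+1}\Z\times B(r-1)$ with $r<(p-1)m$, and the groups $\Z/p^{m-1}\Z\times B(r+1)$ with $r\ge(p-1)m$. This is the list of \cite{KW}.
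\end{remark}

Now let $K$ be a quadratic field and let $G$ be cyclic of order $p^n$, with $n\ge1$. Let $\mathcal F$ be the set of cyclic fields $F$, equipped with an isomorphism $\Gal(F/\Q)\simeq G$, such that every prime that ramifies in $F$ is different from $p$, is totally ramified in $F$, and is inert in $K$. We order $\mathcal F$ by conductor. A superscript $-$ denotes the part on which the generator $\iota$ of $\Gal(KF/F)$ acts by $-1$, whether $K$ is real or imaginary. Let $A(F)$ be the minus part of the $p$-class group of $KF$. If $F$ has only one ramified prime, this is the whole $p$-class group.

\begin{theorem}\label{density}
Let $K$ be a quadratic field with $A_0\ne0$. Put $u=0$ if $K$ is imaginary and $u=1$ if $K$ is real. A finite $\Z_p[G]$-module $M$ is isomorphic to $A(F)$ for some $F\in\mathcal F$ if and only if $M_G\simeq A_0$ and $h(M)\le u$. In this case, the set of such $F$ has natural density
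\begin{equation}\label{frequency}
\Big(1-\frac1p\Big)^{h(M)}\,\frac{|A_0|^u\,|\Aut(A_0)|}{|M|^u\,|\Aut_G(M)|}
\end{equation}
in $\mathcal F$.
\end{theorem}

For imaginary $K$ the density is $|\Aut(A_0)|/|\Aut_G(M)|$. When $n=1$ and $A_0$ is cyclic, this gives the frequencies predicted in the tables of \cite{KW}. Together, the two theorems show that for $n=1$ and \emph{every} imaginary quadratic $K$ with $A_0\neq0$, the groups $A(F)$ are exactly those in $\mathcal L(A_0,0)$. For real $K$ they are exactly those in $\mathcal L(A_0,0)\cup\mathcal L(A_0,1)$. For $n>1$, the module $A(F)$ determines all the lower levels, by Proposition~\ref{descent}.

\section{Preliminaries on class groups}\label{prelims}

\begin{lemma}\label{relations}
If $M=R^d/J$ is finite, then $\dim_{\F_p}J/\m J=d+h(M)$.
\end{lemma}

\begin{proof}
The exact sequence $0\to H_1(G,M)\to J_G\to\Z_p^d\to M_G\to0$ shows that $J_G\simeq H_1(G,M)\times\Z_p^d$.
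\end{proof}

The following standard fact reduces part (a) of Theorem~\ref{classification} to part (b).

\begin{proposition}\label{oneprime}
In the situation of Theorem~\ref{classification}(a), with $G=\Gal(K_1/K)$, we have $(A_1)_G\simeq A_0$ and $h(A_1)=h$.
\end{proposition}

\begin{proof}
The unramified extension of $K_1$ with group $(A_1)_G$ is abelian over $K$, because a central extension of a cyclic group is abelian. The inertia group of the ramified prime has order $p$, and its fixed field is unramified over $K$. Hence $|(A_1)_G|\le|A_0|$. The norm $(A_1)_G\to A_0$ is onto \cite[Theorem~10.1]{W}, so it is bijective. It identifies $A_0\to A_1$ with $\N:(A_1)_G\to A_1$, whose kernel is $\widehat H^{-1}(G,A_1)$. Since $A_1$ is finite, this has the same order as $H_1(G,A_1)$, which is killed by $p$.
\end{proof}

We need an analogue for Theorem~\ref{density}. Let $K$ be quadratic with $A_0\ne0$. The quadratic subfield of $\Q(\mu_p)$ has class number less than $p$, so $K\not\subset\Q(\mu_{p^n})$. Let $\mathcal P$ be the set of primes $q\equiv1\pmod{p^n}$ that are inert in $K$. For $q\in\mathcal P$, let $F_q$ be the subfield of $\Q(\mu_q)$ of degree $p^n$. Call $F$ \emph{admissible} if it lies in a compositum of finitely many $F_q$, and define $A(F)$ as before. Thus $A(\Q)=A_0$, and every member of $\mathcal F$ is admissible.

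For admissible $F$, the field $L=KF$ does not contain $\mu_p$. A $p$-th root of an element that is not a $p$-th power therefore generates a non-normal extension of $L$. Writing $L^\times/p$ for $L^\times/(L^\times)^p$, we conclude that
\begin{equation}\label{kummer}
L^\times/p\longrightarrow (L')^\times/p\ \text{ is injective for every abelian extension }L'/L.
\end{equation}

\begin{proposition}\label{descent}
If $F'\subseteq F$ are admissible and $H=\Gal(F/F')$, then the norm induces an isomorphism $A(F)_H\simeq A(F')$.
\end{proposition}

\begin{proof}
The cokernel of the norm on $p$-class groups is a quotient of $H$, on which $\iota$ acts trivially. So the norm is onto on minus parts.

Let $\widetilde L/KF$ be the unramified extension with group $A(F)_H$, and lift $\iota$ to an involution of $\widetilde L$. The group $\Gal(\widetilde L/KF')$ is a central extension of $H$ by $A(F)_H$. It has odd order, so the centralizer of $\iota$ in it maps isomorphically onto $H$. The fixed field of this centralizer is Galois over $F'$ and has group $A(F)_H$ over $KF'$. It can ramify over $KF'$ only above primes $q\in\mathcal P$. At such a prime, a Frobenius element over $F'$ is non-trivial on $K$, so it acts on the tame inertia group by $-1$. It also acts by a power of $q$, and $q\equiv1\pmod p$. Hence the inertia group is trivial, and $|A(F)_H|\le|A(F')|$.
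\end{proof}

\section{Presentations over \texorpdfstring{$\Z_p[\sigma]$}{the group ring}}\label{presentations}

In this section and the next, $G$ has order $p$. Finite $R$-modules have a classical description \cite{Sz, Le}, but we will not need it. Instead we compute the orders of the quotients $M/p^kM$ directly.

Let $\zeta$ be a primitive $p$-th root of unity and put $\pi=\zeta-1$. As in \cite{KW}, we regard $R$ as the subring of index $p$ in $\widetilde R=\Z_p\times\Z_p[\zeta]$ formed by the pairs with equal images in $\F_p$. Then $\m=p\Z_p\times\pi\Z_p[\zeta]$.

Let $M$ be finite with $M_G\simeq A_0$. By Nakayama's Lemma, $M=R^d/J$ with $J\subseteq\m R^d$. Let $P$ be a matrix whose columns generate $J$, and let $P_0$ and $P_1$ be its components over $\Z_p$ and $\Z_p[\zeta]$. For $r=(p-1)s+t$ as above, put $\delta(r)=p^s\pi^t$, an element of valuation $r$. The Smith normal form gives positive integers $r_i$ and equations
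\begin{equation}\label{smith}
V_0P_0=\operatorname{diag}(p^{m_i})\,U_0,\qquad V_1P_1=\operatorname{diag}(\delta(r_i))\,U_1,
\end{equation}
where $V_0,V_1$ are invertible and the reductions of $U_0,U_1$ to $\F_p$ have rank $d$. Let $\mathbf u_1,\dots,\mathbf u_{2d}$ be the reductions of the rows of $U_0$ followed by those of $U_1$. Define $\mathbf v_1,\dots,\mathbf v_{2d}$ from $V_0,V_1$ in the same way.

Write $E=\F_p^{2d}=E'\oplus E''$, where $E'$ and $E''$ correspond to the first and last $d$ coordinates. Let $X\subseteq E$ be the space of linear relations among the $\mathbf u_i$, and $Y\subseteq E$ the space of linear relations among the $\mathbf v_i$. Then
\begin{equation}\label{transverse}
\dim Y=d,\quad\text{and $X$ and $Y$ each project injectively to $E'$ and to $E''$.}
\end{equation}
Conversely, any positive integers $r_i$ and any $X,Y$ satisfying \eqref{transverse} come from a finite module with $M_G\simeq A_0$. To see this, take for $\mathbf u_i$ and $\mathbf v_i$ the images of the standard basis in $E/X$ and $E/Y$, lift them to matrices, and define $P_0,P_1$ by \eqref{smith}. The pair $(P_0,P_1)$ has entries in $\m$, so it is a matrix over $R$.

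Let $E_x$ be the coordinate subspace for the indices of weight $x$. Define $E_{\le x}$, $E'_{<x}$, and so on, similarly. Let $X_x$ and $Y_x$ be the projections to $E_x$ of $X\cap E_{\le x}$ and $Y\cap E_{\ge x}$, respectively, and put
\[
t_x=\dim(X_x\cap Y_x),\qquad a_x=\dim Y_x-t_x,\qquad b_x=\dim X_x-t_x.
\]
These vanish unless $x$ is a weight. We have $a_x+b_x\le\dim E_x$, so the following choice of signs is possible.

\begin{proposition}\label{structure}
For each $x$, put $\epsilon_i=1$ for $a_x$ of the indices of weight $x$, put $\epsilon_i=-1$ for $b_x$ of them, and put $\epsilon_i=0$ for the others. Then $M$ is isomorphic to the group \eqref{shape}, and $h(M)=\sum_i\epsilon_i$.
\end{proposition}

\begin{proof}
Fix an integer $k\ge1$. Let $J_k=J+p^kR^d$, the column span of $(P\mid p^kI)$, and let $\widetilde J_k=\widetilde RJ_k$. Note that $\m\widetilde J_k=\m J_k$.

Multiply the two components of $(P\mid p^kI)$ on the left by $V_0$ and $V_1$. Divide the $i$-th of the resulting $2d$ rows by $p^k$ if $w_i\ge k$, and by the corresponding diagonal entry in \eqref{smith} otherwise. The reduction of this row to $\F_p$ is
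\[
\mathbf z_i=(\mathbf u_i,0)\ \text{ if }w_i<k,\qquad \mathbf z_i=(\mathbf u_i,\mathbf v_i)\ \text{ if }w_i=k,\qquad \mathbf z_i=(0,\mathbf v_i)\ \text{ if }w_i>k.
\]
The first $d$ of these vectors are independent, and so are the last $d$. Therefore
\[
\log_p[\widetilde R^d:\widetilde J_k]=\ell_k:=\sum_{i=1}^d\min(m_i,k)+\sum_{i=1}^d\min(r_i,(p-1)k).
\]
Moreover, $J_k/\m J_k\subseteq\widetilde J_k/\m\widetilde J_k\simeq\F_p^{2d}$ is the column span of the matrix with rows $\mathbf z_i$. So $\log_p[\widetilde J_k:J_k]$ is the dimension of the space of relations among the $\mathbf z_i$. A vector is such a relation exactly when its component in $E_{\le k}$ lies in $X$ and its component in $E_{\ge k}$ lies in $Y$. Since $\sum_x(a_x+t_x)=\dim Y=d$, we get
\[
\log_p[\widetilde J_k:J_k]=\sum_{x<k}(b_x+t_x)+t_k+\sum_{x>k}(a_x+t_x)=d-\sum_{x<k}(a_x-b_x)-a_k.
\]
As $[\widetilde R^d:R^d]=p^d$, it follows that
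\[
\log_p|M/p^kM|=\ell_k-\sum_{w_i<k}\epsilon_i-\#\{i:w_i=k,\ \epsilon_i=1\}.
\]
The group \eqref{shape} satisfies the same formula, because $\log_p|B(r)/p^kB(r)|=\min(r,(p-1)k)$. These orders determine a finite abelian $p$-group, which proves the first assertion.

For large $k$ we have $J_k=J$, so $\dim J/\m J=2d-\log_p[\widetilde J_k:J_k]=d+\sum_i\epsilon_i$. Lemma~\ref{relations} gives the second assertion.
\end{proof}

\section{Group structures}\label{groups}

\subsection{The conditions are necessary}
Applying \eqref{transverse} to $X\cap E_{\le x}$ and $Y\cap E_{>x}$ gives, for all $x\ge0$,
\begin{equation}\label{inequalities}
\begin{gathered}
\sum_{y\le x}(b_y+t_y)\le\min(f(x),g(x)),\qquad \sum_{y>x}(a_y+t_y)\le d-\max(f(x),g(x)),\\
\sum_y(a_y+t_y)=d.
\end{gathered}
\end{equation}
The second inequality implies (iii). It can also be written as $\sum_{y\le x}(a_y+t_y)\ge\max(f(x),g(x))$, and subtracting the first inequality gives (ii). By Proposition~\ref{structure}, $M$ belongs to $\mathcal L(A_0,h(M))$.

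\subsection{The conditions are sufficient}
Suppose that $r_i$ and $\epsilon_i$ satisfy (i)--(iii). Let $a_x,b_x,z_x$ be the numbers of indices of weight $x$ with $\epsilon_i=1,-1,0$, respectively. We must construct $X$ and $Y$ satisfying \eqref{transverse} and having these values of $a_x$ and $b_x$.

\subsubsection{The dimensions}
Put $Z(x)=\sum_{y\le x}z_y$ and $l(x)=\max(f(x),g(x))-\sum_{y\le x}a_y$. In terms of $t(x)=\sum_{y\le x}t_y$, the system \eqref{inequalities} reads
\[
l(x)\le t(x)\le Z(x)-l(x),\qquad t(\infty)=l(\infty).
\]
Condition (ii) says that $2l(x)\le Z(x)$. Condition (iii) says that $l(x)\le l(\infty)$, and in particular $l(\infty)\ge l(0)=0$. Hence $t(x)=\min(\lfloor Z(x)/2\rfloor,l(\infty))$ is a solution. Its jumps $t_x$ are integers with $0\le t_x\le z_x$.

\subsubsection{The subspaces of each weight}
Call a subspace of a direct sum $W'\oplus W''$ \emph{balanced} if each of its two projections is injective or surjective. Balanced subspaces exist in every dimension.

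\begin{lemma}
Let $a,b,t,t'\ge0$ be integers with sum $\dim(W'\oplus W'')$. There are balanced subspaces of dimensions $a+t$ and $b+t$ whose intersection has dimension $t$.
\end{lemma}

\begin{proof}
If $W'$ or $W''$ is zero, every subspace is balanced. If $ab=tt'=0$, then one of the required subspaces is zero or the whole space, and any balanced choice of the other will do. In the remaining cases, split off a plane $\F_p\oplus\F_p$ with one line in each summand. If $ab\ne0$, take the lines spanned by $(1,1)$ and $(1,-1)$ in this plane, and lower $a$ and $b$ by $1$. These lines are distinct because $p$ is odd. Otherwise take the line spanned by $(1,1)$ twice, and lower $t$ and $t'$ by $1$. Adding such a line preserves balance, so induction finishes the proof.
\end{proof}

Using the lemma with $t'=z_x-t_x$, choose balanced $X_x,Y_x\subseteq E'_x\oplus E''_x$ of dimensions $b_x+t_x$ and $a_x+t_x$, meeting in dimension $t_x$.

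\subsubsection{Assembling the pieces}
We build $X$ by going through the weights in increasing order. Suppose that $W\subseteq E_{<x}$ has been built from the $X_y$ with $y<x$, and that $W$ projects injectively to $E'$ and $E''$. By balance and \eqref{inequalities}, the kernel of $X_x\to E'_x$ has dimension
\[
\max(0,\dim X_x-\dim E'_x)\le\dim E'_{<x}-\dim W.
\]
So there is a linear map $\phi':X_x\to E'_{<x}$ that sends this kernel injectively into a complement of the projection of $W$. Choose $\phi'':X_x\to E''_{<x}$ in the same way, and replace $W$ by
\[
W+\{\xi+\phi'(\xi)+\phi''(\xi):\xi\in X_x\}.
\]
Both projections remain injective. At the end we obtain a space $X$ with the prescribed $X_x$. Going through the weights in decreasing order produces $Y$, and $\dim Y=d$ by \eqref{inequalities}. By Proposition~\ref{structure}, the corresponding module has underlying group \eqref{shape} and $h(M)=h$. Theorem~\ref{classification} is proved. \qed

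\section{A presentation matrix for all admissible fields}\label{matrix}

We turn to Theorem~\ref{density}; the notation of the last two sections is no longer in force. Let $d$ be the $p$-rank of $A_0$ and fix an integer $N\ge n$. For each prime $\ell$, fix a place $\bar\ell$ of $\overline\Q$ above it.

For a finite set $S$ of primes and an admissible $F$, let $U(F)$ be the minus part of $\mathcal O_{KF,S}^\times\otimes\Z_p$. A \emph{frame} consists of disjoint sets $S=\{\ell_1,\dots,\ell_d\}$ and $S'=\{\ell'_1,\dots,\ell'_{d+u}\}$ of primes, different from $p$ and split in $K$, such that
\begin{enumerate}
\item[(a)] the primes of $K$ below the $\bar\ell_i$ generate $A_0$;
\item[(b)] each $\ell'_j\equiv1\pmod{p^N}$, and reduction at the $\bar\ell'_j$ gives an isomorphism $U(\Q)/p\simeq\prod_j\F_{\ell'_j}^\times/p$.
\end{enumerate}
Given an admissible $F$, there are frames that split completely in $F$ and avoid any given finite set. For (a), use the surjectivity in Proposition~\ref{descent} and represent classes of $KF$ by primes of degree one. For (b), note that $U(\Q)/p$ has dimension $d+u$ and embeds in $KF(\mu_{p^N})^\times/p$ by \eqref{kummer}, and apply Kummer theory and Chebotarev's theorem.

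Fix a frame and an admissible $F$ in which it splits completely. Put $L=KF$ and $H=\Gal(L/K)=\Gal(F/\Q)$. Let $\log_j$ be reduction at $\bar\ell'_j$ followed by a fixed surjection $\F_{\ell'_j}^\times\to\Z/p^N\Z$. Define $H$-linear maps
\begin{align*}
\dv&:U(F)\to\Z_p[H]^d, & x&\mapsto\Big(\sum_{\gamma\in H}\ord_{\gamma\bar\ell_i}(x)\,\gamma\Big)_i,\\
\res&:U(F)/p^N\to(\Z/p^N\Z)[H]^{d+u}, & x&\mapsto\Big(\sum_{\gamma\in H}\log_j(\gamma^{-1}x)\,\gamma\Big)_j.
\end{align*}

\begin{proposition}\label{free}
The cokernel of $\dv$ is $A(F)$, and $\res$ is bijective.
\end{proposition}

\begin{proof}
The primes above $S$ generate $A(F)$, by Proposition~\ref{descent} and Nakayama's Lemma. This gives the first claim.

By the $S$-unit theorem, $U(F)$ is $\Z_p$-free of rank $(d+u)|H|$. It is thus enough to show that $\res$ is injective modulo $p$. As $H$ is a $p$-group, we need only consider an $H$-fixed element of the kernel. Since $\mu_p\not\subset L$, inflation--restriction gives $(L^\times/p)^H=K^\times/p$, so this element comes from some $x\in(K^\times/p)^-$. The valuation of $x$ is $0$ modulo $p$ at the non-split primes of $K$, because $x$ is in the minus part. The same holds at the split primes outside $S$, because they are unramified in $L/K$. By (a) we have $x\in U(\Q)/p$, and then $x$ is trivial by (b).
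\end{proof}

In particular, $U(F)$ is generated by $d+u$ elements over $\Z_p[H]$. For $F\in\mathcal F$, Lemma~\ref{relations} gives $h(A(F))\le u$. Together with Proposition~\ref{descent}, this proves that the conditions in Theorem~\ref{density} are necessary.

Let $\beta_1,\dots,\beta_{d+u}\in U(F)/p^N$ be the preimages of the standard basis under $\res$. Let $P_F=\sum_\gamma P_{F,\gamma}\gamma$ be the $d\times(d+u)$ matrix over $(\Z/p^N\Z)[H]$ with columns $\dv(\beta_j)$. Its cokernel is $A(F)/p^N$. Both $\dv$ and $\res$ turn norms to subfields into projections of group rings. Hence the $\beta_j$ are compatible under norms, and the $P_F$ under projections. For a function $\theta$ from $H$ to a $\Z/p^N\Z$-algebra, the matrix
\[
\int\theta\,dP:=\sum_{\gamma\in H}\theta(\gamma)P_{F,\gamma}
\]
therefore depends only on $\theta$ as a function on $G_\Q=\Gal(\overline\Q/\Q)$, and not on $F$. Since $A_0$ has rank $d$, we have $\int1\,dP=P_\Q\equiv0\pmod p$.

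\section{Adding one ramified prime}\label{reciprocity}

For each $q\in\mathcal P$, fix a surjection $\psi_q:G_\Q\to\Z/p^n\Z$ that cuts out $F_q$. We write $\Mat$ for the set of $d\times(d+u)$ matrices.

\begin{proposition}\label{key}
Keep the frame and the field $F$ of Section~\ref{matrix}. Let $\theta:H\to\F_p$ be a non-zero function with $\int\theta\,dP=0$, and let $\tau$ be a non-zero linear form on $\Mat(\F_p)$. Let $\Sigma\supseteq S\cup S'$ be a finite set of primes. Then there is a set of primes $q\in\mathcal P$ of positive density such that $\Sigma$ splits completely in $F_q$ and
\[
\tau\Big(\int\theta\psi_q\,dP\Big)\ne0.
\]
\end{proposition}

The proof is a reciprocity law for a triple Massey product, in the tradition of R\'edei. For the relation between Massey products and class groups, see \cite{Sh}.

\begin{proof}
Write $\tau(Y)=\sum\tau_{ij}Y_{ij}$, and write $\mu_p$ additively.

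\smallskip
\emph{Step 1: two cocycles with trivial cup product.}
Modulo $p$, the minus part of the ray class group of $L$ of conductor $\prod_j\ell'_j$ is the cokernel of $(\dv,-\res):U(F)\to\F_p[H]^d\oplus\F_p[H]^{d+u}$. Since $\res$ is bijective, the first summand maps isomorphically onto it. Hence there are characters $\alpha_1,\dots,\alpha_{d+u}\in H^1(L,\F_p)^-$, unramified outside $S'$, with
\[
\alpha_j(\Frob_{\gamma\bar\ell_i})=\tau_{ij}\,\theta(\gamma)\qquad(1\le i\le d,\ \gamma\in H).
\]
They are not all zero.

Let $V$ be the sum of $d+u$ copies of $(\operatorname{Ind}_{G_L}^{G_\Q}\F_p)^-$, and let $V'=V\otimes\mu_p$. By Shapiro's Lemma and Kummer theory, $(\alpha_j)$ and $(\beta_j)$ are represented by cocycles $\alpha:G_\Q\to V$ and $\beta:G_\Q\to V'$. For the standard perfect pairing $\langle\ ,\ \rangle:V'\times V\to\mu_p$, the cup product is the sum over $j$ of the corestrictions of the cup products over $L$. Thus, for a prime $v\notin S'$ and a class $y=(y_j)\in H^1(\Q_v,V')$, where $y_j\in((L\otimes\Q_v)^\times/p)^-$, we have
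\begin{equation}\label{local}
\inv_v(y\cup\alpha)=\sum_j\sum_{w\mid v}\alpha_j(\Frob_w)\ord_w(y_j).
\end{equation}
Here we identify $\frac1p\Z/\Z$ with $\F_p$, with the appropriate sign. For $v=\ell_i$, the right side is $2\sum_{j,\gamma}\tau_{ij}\theta(\gamma)\ord_{\gamma\bar\ell_i}(y_j)$.

Consider the $j$-th summand of $\beta\cup\alpha$. Its invariants vanish outside $S\cup S'$, where $\beta_j$ is a unit. They vanish on $S$ because $\int\theta\,dP=0$. They vanish on $S'\setminus\{\ell'_j\}$, where $\beta_j$ is locally a $p$-th power. By reciprocity the invariant at $\ell'_j$ vanishes as well. So $\beta\cup\alpha=dc$ for a continuous cochain $c:G_\Q\to\mu_p$; that is,
\begin{equation}\label{cochain}
c(gg')=c(g)+gc(g')-\langle\beta(g),g\alpha(g')\rangle.
\end{equation}

\smallskip
\emph{Step 2: choosing a Frobenius element.}
Put $L'=L(\mu_{p^n})$. Let $\Omega\supseteq L'$ be a finite Galois extension of $\Q$ through whose group $\alpha,\beta,c$ factor. Enlarge $\Sigma$ to contain the primes ramified in $\Omega$, and put $Z=\Q(\mu_{p^n},\ell^{1/p^n}:\ell\in\Sigma)$. This has odd degree over $\Q(\mu_p)$, so it does not contain $K$.

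If $\phi\in G_\Q$ is non-trivial on $K$, then $-\phi$ is unipotent on $V$, so $\phi-1$ is invertible on $V$. Put
\[
I(\phi)=c(\phi)+\big\langle\beta(\phi),\phi(\phi-1)^{-1}\alpha(\phi)\big\rangle.
\]
We claim that $I(\phi)\ne0$ for some $\phi$ that is non-trivial on $K$ and trivial on $Z$.

On $G_{L'}$, the pair $(\alpha,\beta)$ is a homomorphism whose image is a $G_\Q$-submodule of $V\oplus V'$. The composition factors of $V$ are given by the quadratic character of $K$, and those of $V'$ by its twist by $\mu_p$. These differ, so the image is $\alpha(G_{L'})\oplus\beta(G_{L'})$. The elements $\gamma\beta_j$ are independent in $(L')^\times/p$ by \eqref{kummer}, so $\beta(G_{L'})=V'$. Also $\alpha(G_{L'})\ne0$, since $\iota$ acts trivially on $\Gal(L'/L)$. We can therefore choose $g_1,g_2\in G_{L'}$ with $\beta(g_1)=0$ and $\langle\beta(g_2),\alpha(g_1)\rangle\ne0$.

The commutator $g=g_1g_2g_1^{-1}g_2^{-1}$ is trivial on $L'Z$, and $\alpha(g)=0$ and $\beta(g)=0$. By \eqref{cochain}, we have $I(g\phi)=I(\phi)+c(g)$ and
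\[
c(g)=c(g_1g_2)-c(g_2g_1)=\langle\beta(g_2),\alpha(g_1)\rangle\ne0.
\]
So one of $I(\phi)$ and $I(g\phi)$ is non-zero, which proves the claim.

Fix $\phi$ as in the claim. Let $q\notin\Sigma$ be any prime that has $\phi$ as a Frobenius element in $\Omega Z$. Such primes have positive density. Each lies in $\mathcal P$, and each $\ell\in\Sigma$ is a $p^n$-th power modulo $q$, so $\Sigma$ splits completely in $F_q$.

\smallskip
\emph{Step 3: reciprocity.}
Let $C=\Gal(F_q/\Q)$ and $\psi=\psi_q\bmod p$. The basis $\widetilde\beta=(\widetilde\beta_j)$ attached to $FF_q$ defines a class in $H^1(\Q,V'\otimes\F_p[C])$. Push it forward along the map $\F_p[C]\to\F_p[\varepsilon]/(\varepsilon^2)$ given by $s\mapsto1+\psi(s)\varepsilon$. Since $\widetilde\beta_j$ has norm $\beta_j$, the result is represented by a cocycle of the form $\beta+\varepsilon\beta'$. The cocycle condition says that $d\beta'=-\psi\cup\beta$. Hence
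\[
z=\beta'\cup\alpha-\psi\cup c
\]
is a $2$-cocycle with values in $\mu_p$. We compute its local invariants; the real place contributes nothing, as $p$ is odd.

If $v\notin\Sigma\cup\{q\}$, all the cochains involved are unramified at $v$, so $\inv_vz=0$.

If $v\in\Sigma$, then $\psi$ vanishes on the decomposition group. There $z=\beta'\cup\alpha$, and $\beta'$ is a cocycle. Its class is the image of $\sum_{s\in C}\psi(s)\,s\widetilde\beta$ under the map $LF_q\to L\otimes\Q_v$ given by the place $\bar v$ of $F_q$. For $v\in S'$ this class is zero: $s\widetilde\beta$ has trivial image for $s\ne1$ by the definition of $\widetilde\beta$, and $\psi(1)=0$. For the other $v$ we use \eqref{local}. Only $v\in S$ contributes, and $\ord_{\gamma\bar\ell_i}(s\widetilde\beta_j)$ is the $(i,j)$ entry of the coefficient of $s^{-1}\gamma$ in $P_{FF_q}$. Thus
\[
\sum_{v\in\Sigma}\inv_vz=-2\,\tau\Big(\int\theta\psi\,dP\Big).
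\]

Finally, take a decomposition group at $q$ with Frobenius $\phi$. On it we have $\alpha=dy$, where $y=(\phi-1)^{-1}\alpha(\phi)$. Then
\[
z+d(\beta'\cup y)=-\psi\cup(c+\beta\cup y).
\]
Here $c+\beta\cup y$ is an unramified homomorphism to $\mu_p$ whose value at $\phi$ is $I(\phi)\ne0$. Since $\psi$ is ramified at $q$, we get $\inv_qz\ne0$. The invariants sum to zero, and the proposition follows.
\end{proof}

\section{Frequencies}\label{frequencies}

Smith \cite{Sm} showed that suitable differences of Selmer data over a grid of twists are governed by Frobenius symbols, even when the individual terms are not. We apply this idea to the matrices $P_F$. To pass from differences to natural densities, we iterate the orthogonality criterion of Daboussi and K\'atai \cite{Ka}.

\subsection{Two criteria for cancellation}
Let $\Psi=\bigoplus_{q\in\mathcal P}(\Z/p^n\Z)\psi_q$. By means of the homomorphisms $\gamma\mapsto\sigma^{\psi(\gamma)}$, we identify $\mathcal F$ with the set of $\psi=\sum x_q\psi_q$ in which each $x_q$ is zero or a unit. For convenience we include $\psi=0$. The conductor of $\psi$ is the product of the $q$ with $x_q\ne0$.

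For a finite set $Q\subset\mathcal P$, let $\mathcal F_Q(X)$ be the set of $\psi\in\mathcal F$ of conductor at most $X$ that are unramified at $Q$. Put $\mathcal N(X)=|\mathcal F_\emptyset(X)|$ and $\kappa=p^n-p^{n-1}$. The set $\mathcal P$ is defined by congruences and has density $1/(2\kappa)$. So the Selberg--Delange method \cite[Chapter~II.5]{Te}, applied to $\prod_{q\in\mathcal P\setminus Q}(1+\kappa q^{-s})$, gives
\[
|\mathcal F_Q(X)|\sim C_0\prod_{q\in Q}\Big(1+\frac\kappa q\Big)^{-1}\frac X{\sqrt{\log X}},
\]
with $C_0>0$ independent of $Q$. It follows that any finite number of the $x_q$ are asymptotically independent, and that $x_q$ takes each unit value with limiting probability $1/(q+\kappa)$.

Call a function $\Phi:\Psi\to\mathbb C$ \emph{null} if $\sum_{\psi\in\mathcal F_Q(X)}\Phi(\psi)=o(\mathcal N(X))$ for every finite $Q$. Call a set of primes \emph{thick} if the sum of their reciprocals diverges.

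\begin{lemma}\label{null}
Let $|\Phi|\le1$ and let $\mathcal Q\subseteq\mathcal P$ be thick. Each of the following conditions implies that $\Phi$ is null.
\begin{enumerate}
\item[(a)] For each $q\in\mathcal Q$, there is a $p^n$-th root of unity $z_q\ne1$ such that $\Phi(\psi+\psi_q)=z_q\Phi(\psi)$ for all $\psi$.
\item[(b)] For all distinct $q,q'\in\mathcal Q$, the function $\psi\mapsto\Phi(\psi+\psi_q)\overline{\Phi(\psi+\psi_{q'})}$ is null.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The mean of $z_q^x$ over the units $x$ is $0$ or $-1/(p-1)$. If a conductor has $j$ prime factors in $\mathcal Q$, the mean of $\Phi$ over the $\psi$ of that conductor therefore has absolute value at most $2^{-j}$. By asymptotic independence and thickness, the $\psi$ for which $j$ is below a given bound have density zero.

(b) Fix $Q$ and a non-empty finite set $\mathcal B\subset\mathcal Q\setminus Q$. Put $\Lambda=\sum_{q\in\mathcal B}1/(q+\kappa)$ and $\omega(\psi)=\#\{q\in\mathcal B:x_q=1\}$. The limiting mean of $(\omega-\Lambda)^2$ is at most $\Lambda$. So for large $X$, Cauchy--Schwarz gives
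\[
\Lambda\sum_{\mathcal F_Q(X)}\Phi=\sum_{\mathcal F_Q(X)}\omega\Phi+O\big(\Lambda^{1/2}\mathcal N(X)\big),
\]
with an absolute implied constant. The sum on the right equals $\sum_{\psi\in\mathcal F_Q(X)}\sum_q\Phi(\psi+\psi_q)$, where $q$ runs over the primes in $\mathcal B$ with $\psi\in\mathcal F_{Q\cup\{q\}}(X/q)$. Apply Cauchy--Schwarz to the sum over $\psi$ and expand the square. A term with $q\ne q'$ is the sum of a null function over $\mathcal F_{Q\cup\{q,q'\}}(X/\max(q,q'))$. Since $q>\kappa$ for all $q\in\mathcal P$, we obtain
\[
\Big|\sum_{\mathcal F_Q(X)}\omega\Phi\Big|^2\le\mathcal N(X)\Big(\sum_{q\in\mathcal B}\mathcal N(X/q)+o(\mathcal N(X))\Big)\le(2\Lambda+o(1))\,\mathcal N(X)^2.
\]
Hence $\limsup_X|\sum_{\mathcal F_Q(X)}\Phi|/\mathcal N(X)=O(\Lambda^{-1/2})$, and $\Lambda$ can be taken arbitrarily large.
\end{proof}

\subsection{Equidistribution of the matrix}
Let $\Sigma$ be a finite set of primes that split in $K$. A \emph{$\Sigma$-class} is a subset of $\Psi$ obtained by prescribing $\psi(\Frob_\ell)$ for every $\ell\in\Sigma$.

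\begin{lemma}\label{classes}
Every $\Sigma$-class has density $p^{-n|\Sigma|}$ in $\mathcal F$.
\end{lemma}

\begin{proof}
It suffices to show that $\psi\mapsto\exp(2\pi i\sum_\ell e_\ell\psi(\Frob_\ell)/p^n)$ is null when the integers $e_\ell$ are not all divisible by $p^n$. Write $\prod\ell^{e_\ell}=y^{p^s}$, where $s<n$ and $y\in\Q$ is not a $p$-th power. By \eqref{kummer} and Chebotarev's theorem, there is a thick set of $q\in\mathcal P$ modulo which $y$ is not a $p$-th power. For these $q$ we have $\sum_\ell e_\ell\psi_q(\Frob_\ell)\ne0$, so Lemma~\ref{null}(a) applies.
\end{proof}

If $\psi\in\Psi$ vanishes on the Frobenius elements of a frame, put
\[
P(\psi)=\int\sigma^{\psi}\,dP\in\Mat(R/p^N).
\]
When $\psi$ corresponds to $F\in\mathcal F$, this is the matrix $P_F$.

\begin{proposition}\label{equidistribution}
Suppose that $\Sigma$ contains a frame, and let $\mathcal C$ be a $\Sigma$-class whose members vanish on the Frobenius elements of that frame. As $\psi$ runs through $\mathcal C\cap\mathcal F$, the matrix $P(\psi)$ is equidistributed in $P_\Q+T\Mat(R/p^N)$.
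\end{proposition}

\begin{proof}
Clearly $P(\psi)$ lies in this coset. Let $\xi$ be an additive character of $\Mat(R/p^N)$ that is non-trivial on $T\Mat(R/p^N)$. Put $\Phi(\psi)=\xi(P(\psi))$ on $\mathcal C$ and $\Phi=0$ elsewhere. By Lemma~\ref{classes}, it is enough to prove that $\Phi$ is null.

Since $T$ is nilpotent in $R/p^N$, there is a largest $k\ge1$ such that $\xi$ is non-trivial on $T^k\Mat(R/p^N)$. As $p^nT\in T^2R$, the formula $\chi(Y)=\xi(T^kY)$ defines a non-trivial character of $\Mat(\Z/p^n\Z)$. Some power of $\chi$ has order $p$, and so has the form $Y\mapsto\exp(2\pi i\,\tau(Y)/p)$ for a non-zero linear form $\tau$ on $\Mat(\F_p)$. In particular, $\tau(Y)\ne0$ implies $\chi(Y)\ne1$.

Let $\mathcal Q$ be the set of $q\in\mathcal P$ such that $\Sigma$ splits completely in $F_q$. It is thick by Chebotarev's theorem, and translation by $\psi_q$ preserves $\mathcal C$ for $q\in\mathcal Q$. Apply Lemma~\ref{null}(b) $k-1$ times, each time removing from $\mathcal Q$ the primes already used. This reduces us to the functions $\Phi^*$ that vanish outside $\mathcal C$ and are given on $\mathcal C$ by
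\[
\Phi^*(\psi)=\xi\Big(\int\sigma^\psi\prod_{i=1}^{k-1}\big(\sigma^{\psi_{q_i}}-\sigma^{\psi_{q'_i}}\big)\,dP\Big),
\]
where the $q_i,q'_i$ are distinct primes of $\mathcal Q$. Put $\theta=\prod_{i<k}(\psi_{q_i}-\psi_{q'_i})$. The characters involved are independent, so $\theta$ is a non-zero function modulo $p$.

We can also arrange that $\int\theta\,dP\equiv0\pmod p$. If $k=1$, then $\theta=1$ and this holds already. If $k\ge2$, then before the last application of Lemma~\ref{null}(b), partition the remaining $q\in\mathcal Q$ according to the value of
\[
\int\psi_q\prod_{i\le k-2}(\psi_{q_i}-\psi_{q'_i})\,dP\pmod p.
\]
One of the finitely many parts is thick, and we use that part in the last application.

For $q\in\mathcal Q$ we have
\[
\sigma^\psi(\sigma^{\psi_q}-1)\prod_{i<k}\big(\sigma^{\psi_{q_i}}-\sigma^{\psi_{q'_i}}\big)\equiv T^k\theta\psi_q\pmod{T^{k+1}}.
\]
Hence $\Phi^*(\psi+\psi_q)=z_q\Phi^*(\psi)$ for all $\psi$, where $z_q=\chi(\int\theta\psi_q\,dP)$. Apply Proposition~\ref{key} to the compositum of the fields $F_{q_i}$ and $F_{q'_i}$. It shows that $z_q\ne1$ for a thick set of $q\in\mathcal Q$. By Lemma~\ref{null}(a), $\Phi^*$ is null.
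\end{proof}

\subsection{Counting matrices}
Put $c_j=\prod_{i=1}^j(1-p^{-i})$. The next count follows Friedman--Washington \cite{FW}; see \cite{Gr, Wi} for such sums over group rings.

\begin{lemma}\label{count}
Let $P_0\in\Mat(\Z_p)$ have cokernel $A_0$, of $p$-rank $d$, and let $Y$ be Haar random in $\Mat(R)$. If $M_G\simeq A_0$ and $h(M)\le u$, then the probability that $P_0+TY$ has cokernel isomorphic to $M$ is \eqref{frequency}.
\end{lemma}

\begin{proof}
There are $c_d|M|^d/|\Aut_G(M)|$ submodules $J\subseteq R^d$ with quotient $M$. By Lemma~\ref{relations}, $d+u$ Haar random vectors generate a given such $J$ with probability $|M|^{-d-u}c_{d+u}/c_{u-h(M)}$. So a Haar random element of $\Mat(R)$ has cokernel $M$ with probability
\[
\frac{c_d\,c_{d+u}}{c_{u-h(M)}\,|M|^u\,|\Aut_G(M)|}.
\]
In the same way, its reduction modulo $T$ has cokernel $A_0$ with probability $c_dc_{d+u}/(c_u|A_0|^u|\Aut(A_0)|)$. The matrices over $\Z_p$ with cokernel $A_0$ form one orbit under $\mathrm{GL}_d(\Z_p)\times\mathrm{GL}_{d+u}(\Z_p)$. The required probability is therefore independent of $P_0$, and equals the quotient of these two numbers.
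\end{proof}

\begin{proof}[Proof of Theorem~\ref{density}]
Necessity was shown in Section~\ref{matrix}. Let $M_G\simeq A_0$ and $h(M)\le u$, and choose $N\ge n$ with $p^{N-1}M=0$. Then a finitely generated module is isomorphic to $M$ if and only if its reduction modulo $p^N$ is.

Let $\Sigma$ be the union of $s$ disjoint frames. Consider a $\Sigma$-class in which one of these frames splits. By Proposition~\ref{equidistribution} and Lemma~\ref{count}, the $F$ with $A(F)\simeq M$ have relative density \eqref{frequency} in this class. By Lemma~\ref{classes}, the remaining classes have total density $(1-p^{-n(2d+u)})^s$. Letting $s\to\infty$ completes the proof.
\end{proof}

\section{Compatibility of heuristics}\label{compatibility}

Let $K$ be imaginary quadratic with $p$ non-split, and let $K_n$ be the $n$-th layer of its cyclotomic $\Z_p$-extension. The Iwasawa module $X_\infty$ is isomorphic to $\Z_p^\lambda$, we have $A_n\simeq X_\infty/((1+T)^{p^n}-1)X_\infty$, and $A_0\to A_n$ is injective; see \cite[Theorem~7.15 and Propositions~13.22, 13.26, 13.28]{W}. As in Proposition~\ref{oneprime}, it follows that $(A_n)_G\simeq A_0$ and $h(A_n)=0$, where $G=\Gal(K_n/K)$.

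Put $\eta=\prod_{i\ge1}(1-p^{-i})$. The weighting of \cite{Gr, KW}, applied at level $n$, is the heuristic assumption that as $K$ varies,
\begin{equation}\label{CLM}\tag{CLM}
\Prob(A_n\simeq M)=\frac\eta{|\Aut_G(M)|}\qquad\text{for finite $M$ with }h(M)=0.
\end{equation}
The cokernel in Lemma~\ref{count} is almost surely finite. Taking $u=0$, we see that the weights of the $M$ with $M_G\simeq A_0$ add up to $\eta/|\Aut(A_0)|$. So \eqref{CLM} is a probability measure that refines the Cohen--Lenstra measure.

\begin{theorem}
Assume \eqref{CLM} at level $n$. Then for $0\le r<p^n$ we have
\[
\Prob(\lambda=r)=\eta\,p^{-r}\prod_{i=1}^r(1-p^{-i})^{-1},
\]
which is the prediction of Ellenberg--Jain--Venkatesh. Conditional on a given $A_0$ of $p$-rank $d$, the probability that $\lambda=r$ is the coefficient of $z^r$ in
\begin{equation}\label{series}
z^d\prod_{i=1}^d\frac{1-p^{-i}}{1-p^{-i}z}.
\end{equation}
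\end{theorem}

\begin{proof}
For $r<p^n$, a finitely generated $\F_p[[T]]$-module has dimension $r$ if and only if its quotient by $T^{p^n}$ does. Applied to $X_\infty/p$, this shows that $\lambda=r$ if and only if $A_n$ has $p$-rank $r$, as observed in \cite[Theorem~5.1]{JKLW}.

By Lemma~\ref{count}, the conditional law of $A_n$ is that of the cokernel of $P_0+TY$. Since $P_0\equiv0\pmod p$, the module $A_n/p$ is distributed as the cokernel of $TY$ modulo $T^{p^n}$, where $Y$ is now a Haar random $d\times d$ matrix over $\F_p[[T]]$. The conditional probability that $\lambda=r$ is therefore the probability that $d+\ord_T\det Y=r$. The first column of $Y$ has valuation $j$ with probability $(1-p^{-d})p^{-dj}$. After dividing it by $T^j$ and applying row operations, we are left with a Haar random matrix of size $d-1$. Induction gives \eqref{series}.

The Cohen--Lenstra probability of rank $d$ is $\eta p^{-d^2}c_d^{-2}$. Summing over $d$ and using the identities of Cauchy and Euler \cite[Corollaries~2.6 and~2.2]{An}, we find
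\[
\eta\sum_{d\ge0}\frac{p^{-d^2}z^d}{c_d\prod_{i=1}^d(1-p^{-i}z)}=\eta\prod_{i\ge1}\frac1{1-p^{-i}z}=\eta\sum_{r\ge0}\frac{p^{-r}z^r}{c_r}.\qedhere
\]
\end{proof}

Closely related computations for polynomials in random matrices appear in \cite{CY}. Since $n$ is arbitrary, the two heuristics agree for every value of $\lambda$. The first level already separates \eqref{CLM} from the alternative heuristic of \cite[Section~8]{KW}. When $A_0$ has rank $2$, the latter assigns probability $1-p^{-1}$ to $\lambda=2$, whereas \eqref{series} gives $(1-p^{-1})(1-p^{-2})$.

\section{Examples}\label{examples}

\subsection{Rank two}
Table~\ref{table} displays $\mathcal L(A_0,0)$ for $A_0\simeq(\Z/p\Z)^2$. For $p=3$, the computations in \cite[Section~3]{JKLW} give cyclotomic first layers with cyclic factors of orders
\[
(9,9),\quad(9,3,3,3),\quad(9,9,9),\quad(27,27,9),\quad(3,3,3,3,3,3).
\]
These appear in the table with $(r_1,r_2)=(1,1)$, $(1,2)$, $(1,3)$, $(1,5)$, $(2,2)$. The pair $(1,4)$ gives the group $(27,9,3,3)$, which is not a product of two groups from $\mathcal L(\Z/3\Z,0)$. So the general list cannot be obtained from the cyclic one by taking products.

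\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|}
\hline
$r_2<p-1$ & $(\Z/p^2\Z)^2\times(\Z/p\Z)^{r_1+r_2-2}$\\
\hline
$r_1\le p-1\le r_2$ & $(\Z/p\Z)^{r_1+1}\times B(r_2+1)$\\
 & $\Z/p^2\Z\times(\Z/p\Z)^{r_1-1}\times B(r_2+1)$\\
\hline
$r_1=r_2=p-1$ & in addition, $(\Z/p\Z)^{2p}$\\
\hline
$r_1>p-1$ & $B(r_1+1)\times B(r_2+1)$\\
\hline
\end{tabular}
\medskip
\caption{The list for $A_0\simeq(\Z/p\Z)^2$ and $h=0$, where $1\le r_1\le r_2$.}
\label{table}
\end{table}

\subsection{Capitulation}
For $A_0\simeq\Z/p^m\Z$ and $h=1$, the list consists of the groups
\[
\Z/p^m\Z\times B(r-1)\quad(1\le r\le(p-1)m),\qquad\Z/p^{m-1}\Z\times B(r)\quad(r>(p-1)m).
\]
Taking $p=3$, $m=1$ and $r=2$ gives $(\Z/3\Z)^2$. This is the group that is reported in \cite[Section~10]{KW} to be common in anti-cyclotomic towers, and that falls outside the theorem proved there.

\end{document}
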